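\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\title{Sternberg spaces for arbitrary proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Sternberg description of reduced cotangent bundles from actions with one orbit type to all proper actions and all coadjoint orbits. Over a neighborhood of each stratum $B$ of the orbit space, the reduced spaces are fiber bundles over $T^*B$ with an explicit gauge bracket and minimal coupling form. Globally they carry canonical Whitney stratifications whose strata fiber over the manifolds $T^*B$. Isotropy groups alone do not give such a stratification, even at zero momentum, which answers a question of Perlmutter, Rodr\'iguez-Olmos and Sousa-Dias. Finally, the zero momentum reduced space, with its topology and its symplectic strata, depends only on the smooth structure of the orbit space. This proves a conjecture of Lerman, Montgomery and Sjamaar at the level of stratified symplectomorphisms.
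\end{abstract}

\maketitle

\section{Introduction}

This paper studies the reduction of $T^*M$ by a Lie group $G$ acting properly on $M$, with no assumption on the orbit types. If there is only one orbit type $(H)$, Perlmutter and Rodr\'iguez-Olmos \cite{PR} proved that $(T^*M)/G$ and $\J^{-1}(\Orb)/G$ are stratified bundles over $T^*(M/G)$ with fibers $\h^\circ/H$ and $(\Orb\cap\h^\circ)/H$, and they computed the reduced bracket and symplectic form. Removing their hypothesis raises three problems. One has to find the bundles and the coupling formulas near a singular orbit. One has to show that the pieces lying over different orbit types form a stratification. One also has to decide whether the singular space $M/G$ has a well defined cotangent bundle. We treat these problems in turn.

Section 2 collects the results that we quote. In Section 3 we study the basic example, a homogeneous vector bundle $G\times_HW$, whose reduced spaces will be our fibers. In Section 4 we write a neighborhood of an orbit type as a bundle of such examples over a stratum $B\subset M/G$. The structure group now includes rotations of the normal space, and its connections take the place of the singular connections of \cite{PR}.

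In Section 5 we prove, in Theorem \ref{sternberg}, that over this whole neighborhood the reduced spaces are bundles over $T^*B$, and we compute the gauge bracket and the minimal coupling form. These formulas hold across orbit types, and for $W=0$ they are those of \cite{PR}. Theorem \ref{noglobal} explains why one bundle per stratum is needed: a global continuous Sternberg projection exists exactly when the orbit dimension is locally constant.

Section 6 gives the global structure. By Theorem \ref{whitney}, every reduced space has a canonical Whitney stratification whose strata are smooth bundles over the manifolds $T^*B$. For $(T^*M)/G$ the strata are the \emph{seams}, on which the orbit types of a covector and of its base point are constant. Seams were introduced at zero momentum in \cite{PRS}, where it was asked, with a positive answer expected, whether they satisfy the Whitney conditions and are conical. Theorem \ref{sharp} shows that both properties fail for a circle action on $\C^2$. It also shows that Whitney regularity in Theorem \ref{whitney} cannot be improved to smooth local triviality.

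Section 7 concerns the cotangent bundle of the orbit space. For one orbit type, $\J^{-1}(0)/G=T^*(M/G)$ \cite{ER}. Lerman, Montgomery and Sjamaar \cite[Conjecture 3.7]{LMS} conjectured that $\J^{-1}(0)/G$ always depends only on $M/G$ and its smooth functions. Theorem \ref{intrinsic} shows that every diffeomorphism of orbit spaces has a cotangent lift, which is a homeomorphism and a symplectomorphism on each stratum. The main step is a maximum principle which recovers the quotient metric of a representation from its graded algebra of invariants. The conjecture also asks for an identification of the smooth functions at singular points. We obtain that last assertion only when the slice representations are polar.

We end with the closest earlier work. Hochgerner \cite{Ho} and Hochgerner and Rainer \cite{HR} treated one orbit type in the Weinstein picture. For several orbit types and zero momentum see \cite{PRS,DR}. For general momentum, Teixid\'o Rom\'an \cite{Te}, building on the tube of \cite{RT}, refined the symplectic strata into fibered presymplectic pieces and proved that the projection of a momentum level to $M$ is Whitney stratified (we follow the abstract of that thesis). Theorem \ref{whitney} concerns the reduced space itself. On the conjecture of \cite{LMS}, Chen and Ou \cite{CO} compared a polar action with its section. A complex algebraic counterpart for $2$-large actions is studied in \cite{FL}.

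\section{Background and preliminaries}

\subsection{Reduced spaces}
We refer to \cite{DK,OR,SL} for this subsection. Let $G$ act properly on $M$. The \emph{strata} of $M/G$ are the connected components of the sets $M_{(H)}/G$. The orbit of $m$ has a neighborhood $G\times_HV$, where $H=G_m$ and $V$ is the slice representation. Let $\omega_M=-d\theta_M$ be the canonical form and $\J:T^*M\to\g^*$ the canonical momentum map. For a coadjoint orbit $\Orb$ put
\[
\PP=(T^*M)/G,\qquad \PP_\Orb=\{(z,\mu)\in T^*M\times\Orb:\J(z)=\mu\}/G .
\]
As a set $\PP_\Orb=\J^{-1}(\Orb)/G$. We give $\Orb$ its structure of homogeneous manifold, so it need not be locally closed in $\g^*$. A function on such a quotient is \emph{smooth} if it is locally the restriction of an invariant smooth function. A \emph{diffeomorphism} is a homeomorphism that identifies the smooth functions. Both spaces project to $M/G$ by a map $\tau$.

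The components of the sets on which $(G_z)$ is constant are the Poisson strata of $\PP$ and the symplectic strata of $\PP_\Orb$. The reduced form is induced by $\omega_M+\omega_\Orb^-$, where $\omega^-_\Orb$ is the $(-)$ KKS form. The \emph{label} of $z\in T_m^*M$ is the pair of conjugacy classes $((G_m),(G_z))$. A \emph{seam} of $\PP$ or $\PP_\Orb$ is a connected component of a level set of the label.

\subsection{Whitney stratifications}
A Whitney stratification is a locally finite partition into connected submanifolds that satisfy Whitney's condition (b) in local embeddings into Euclidean space. The choice of embedding does not matter \cite{Pf}. We use the following facts \cite{BCR,GWPL,Ma}.
\begin{itemize}
\item[(W1)] If $X$ is semialgebraic and $\dim X\le d$, the points near which $X$ is not a $d$-dimensional $C^\infty$ submanifold form a semialgebraic set of dimension $<d$.
\item[(W2)] If $X,Y$ are disjoint semialgebraic submanifolds, the points of $Y$ at which $X$ fails (b) over $Y$ form a semialgebraic set of dimension $<\dim Y$.
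\item[(W3)] A Whitney stratification of a locally closed set satisfies condition (a) and the frontier condition, and is topologically locally trivial along each stratum. The frontier of a stratum consists of strata of smaller dimension.
\end{itemize}

\subsection{Quotients of representations}\label{quot}
Let $V$ be an orthogonal representation of a compact group $H$. It has finitely many orbit types, and they are semialgebraic. We need two theorems of Schwarz \cite{S75}, \cite[Theorem 0.2]{S80}.
\begin{itemize}
\item[(S1)] Homogeneous generators of $\R[V]^H$ define a diffeomorphism of $V/H$ onto a closed semialgebraic set.
\item[(S2)] If $X$ is an $H$-manifold, every derivation of $C^\infty(X)^H$ that preserves the ideals of the strata of $X/H$ is induced by an invariant vector field on $X$.
\end{itemize}
Identify $T^*V$ with $V_\C$ by $z=x+iy$. We write $\langle\,,\rangle$ for the Hermitian extension of the inner product and $z\cdot z'$ for the bilinear one. The zero momentum level is
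\[
\N=\{x+iy:\langle\xi x,y\rangle=0\text{ for all }\xi\in\h\}.
\]
Let $\varpi:V_\C\to Z=\operatorname{Spec}(\R[V]^H\otimes\C)$ be the algebraic quotient. The theorems of Kempf--Ness and Luna give the following; see \cite{Lu,S89}, \cite[\S5]{S80} and \cite[\S2]{Sj}.
\begin{itemize}
\item[(K1)] $\N$ consists of the points of minimal norm in the fibers of $\varpi$, and $\varpi$ induces a homeomorphism $\N/H\to Z$.
\item[(K2)] The nonempty sets $Z_{(K)}=\varpi(\N_{(K)})$, called Luna strata, are finitely many smooth irreducible locally closed subvarieties. The Zariski closure of $Z_{(K)}$ is $\varpi(V_\C^K)$ and is a union of Luna strata.
\item[(K3)] Let $z\in\N$ have stabilizer $K$, and put $T_z=((\h_\C z)^\perp)^K$. Then $\N_{(K)}$ is a manifold with tangent space $\h z\oplus T_z$ at $z$, and $d\varpi$ maps the complex space $T_z$ isomorphically onto the tangent space of $Z_{(K)}$.
\end{itemize}
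In particular, $\varpi$ identifies the symplectic strata of $\N/H$ diffeomorphically with the Luna strata.

\section{Homogeneous vector bundles}

Let $H\subset G$ be compact, let $W$ be an orthogonal $H$-module with $W^H=0$, and put $E=G\times_HW$. Denote the Poisson and symplectic reduced spaces of $T^*E$ by $F$ and $F_\Orb$. For $w\in W$ and $\beta\in W^*$ define $w\diamond\beta\in\h^*$ by $\langle w\diamond\beta,\xi\rangle=\langle\beta,\xi w\rangle$.

\begin{proposition}\label{fiber}
We have
\[
F=\{(\nu,w,\beta)\in\g^*\times W\times W^*:\nu|_\h=w\diamond\beta\}/H,
\]
and $F_\Orb$ is obtained by replacing $\g^*$ with $\Orb$. The label of $[\nu,w,\beta]$ is given by the groups $H_w$ and $H_{(\nu,w,\beta)}$. In terms of $H$-invariant extensions, the bracket is
\begin{equation}\label{fiberbracket}
\{f,g\}_F=-\Big\langle\nu,\Big[\frac{\delta f}{\delta\nu},\frac{\delta g}{\delta\nu}\Big]\Big\rangle
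+\langle\partial_wf,\partial_\beta g\rangle-\langle\partial_wg,\partial_\beta f\rangle .
\end{equation}
The form $\omega_F$ on the symplectic strata of $F_\Orb$ is induced by $\omega_\Orb^-+\omega_W$.
\end{proposition}

\begin{proof}
The action $h\cdot(g,w)=(gh^{-1},hw)$ is free, so $T^*E$ is the reduction at zero of $T^*G\times T^*W$ by $H$. In the left trivialization $(g,\nu)$ of $T^*G$, the $H$-momentum is $w\diamond\beta-\nu|_\h$ and the $G$-momentum is $\operatorname{Ad}^*_{g^{-1}}\nu$. The two actions commute. Dividing first by $G$ gives $\g^*\times T^*W$ with the $(-)$ Lie--Poisson bracket on the first factor, and reducing first at $\Orb$ gives $(\Orb,\omega^-_\Orb)\times T^*W$. It remains to set the $H$-momentum to zero and divide by $H$.
\end{proof}

Let $\Gamma$ be the group of $G$-equivariant, fiberwise isometric vector bundle automorphisms of $E$. They may move the base $G/H$. Each has the form $[g,w]\mapsto[gn^{-1},aw]$ with $n\in N(H)$, $a\in O(W)$ and $ah=(nhn^{-1})a$ on $W$ for all $h\in H$. Hence $\Gamma$ is the Lie group $N_{G\times O(W)}(H)/H$, where $H$ is embedded diagonally. The canonical momentum map $\Q$ of its action on $T^*E$ is
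\begin{equation}\label{charge}
\langle\Q,(\xi,\alpha)\rangle=-\langle\nu,\xi\rangle+\langle\beta,\alpha w\rangle ,
\end{equation}
for $(\xi,\alpha)$ in the Lie algebra of the normalizer. Since $\Gamma$ commutes with $G$, it acts on $F$ and $F_\Orb$ preserving labels, and $\Q$ descends to a momentum map there.

\section{Connections near a stratum}

Fix a stratum $B$ of $M/G$, its preimage $\Sigma\subset M$, an invariant metric and a point $m\in\Sigma$. Let $H=G_m$, and let $W$ be the normal space to $\Sigma$ at $m$. The slice at $m$ is $V^H\oplus W$, so $W^H=0$. Define $E$ and $\Gamma$ as above. The next construction is due to Davis \cite{Da} for compact groups.

\begin{proposition}\label{tube}
There is a principal $\Gamma$-bundle $P\to B$ such that $P\times_\Gamma E$ is $G$-equivariantly diffeomorphic to a neighborhood $U$ of $\Sigma$, with $\Sigma$ given by $w=0$.
\end{proposition}

\begin{proof}
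Let $N$ be the normal bundle of $\Sigma$, and $N_b$ its restriction to the orbit $b\in B$. A tube around that orbit is the product of an open subset of $B$ with $N_b$. So the family $(N_b)$ of $G$-vector bundles is locally trivial, and polar decomposition makes the trivializations isometric. Since $B$ is connected, every $N_b$ is isomorphic to $E$. The isometric isomorphisms $E\to N_b$ form a principal $\Gamma$-bundle $P$, and evaluation identifies $P\times_\Gamma E$ with $N$. Finally, $\Sigma$ is closed in an invariant open set, so the invariant tubular neighborhood theorem \cite{Ka} identifies $N$ with a neighborhood of $\Sigma$.
\end{proof}

Choose a principal connection $\A$ on $P$. A section over a chart $(O,x^i)$ of $B$ identifies $U|_O$ with $O\times E$. It pulls the connection back to $A=\sum A_i\,dx^i$, and the curvature has components
\[
\B_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j].
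\]
On any associated bundle the horizontal lift of $\partial_{x^i}$ is $D_i=\partial_{x^i}-A_i$, where $A_i$ acts on the fiber by its infinitesimal generator. On $U$ this defines a $G$-invariant horizontal distribution. If $W=0$, then $\Gamma=N(H)/H$ and $P=\Sigma_H$, and $\A$ is equivalent to a singular connection by the bundle reduction theorem of \cite{PR}.

\section{The Sternberg spaces}

Let $\tilde P$ be the pull back of $P$ to $T^*B$, and let $(x^i,p_i)$ be the canonical coordinates on $T^*O$.

\begin{theorem}\label{sternberg}
Let $G$ act properly on $M$, let $B$ be any stratum of $M/G$, and let $\Orb$ be any coadjoint orbit.
\begin{itemize}
\item[(i)] The connection $\A$ determines label preserving diffeomorphisms
\[
\PP|_{U/G}\simeq\tilde P\times_\Gamma F,\qquad \PP_\Orb|_{U/G}\simeq\tilde P\times_\Gamma F_\Orb .
\]
Thus both spaces are fiber bundles over $T^*B$, with projection denoted by $\Pi_\A$. Their parts over $B$ are subbundles with fibers $(\h^\circ\times W^*)/H$ and $((\Orb\cap\h^\circ)\times W^*)/H$.
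\item[(ii)] The reduced Poisson bracket on $\PP|_{U/G}$ is
\begin{equation}\label{gauge}
\{f,g\}=\sum_i\Big(D_if\frac{\partial g}{\partial p_i}-\frac{\partial f}{\partial p_i}D_ig\Big)
+\sum_{i,j}\langle\Q,\B_{ij}\rangle\frac{\partial f}{\partial p_i}\frac{\partial g}{\partial p_j}+\{f,g\}_F .
\end{equation}
\item[(iii)] The reduced form on each symplectic stratum of $\PP_\Orb|_{U/G}$ is
\begin{equation}\label{coupling}
\Pi_\A^*\omega_B-\sum_{i<j}\langle\Q,\B_{ij}\rangle\,dx^i\wedge dx^j+\tilde\omega_F,
\end{equation}
where $\tilde\omega_F$ equals $\omega_F$ on the fibers and annihilates the vectors $D_i$ and $\partial_{p_i}$.
\end{itemize}
\end{theorem}

\begin{proof}
Restrict a covector on $U$ to the horizontal space and to the fiber of $U\to B$. This gives a $G$-equivariant diffeomorphism $T^*U\simeq\tilde P\times_\Gamma T^*E$. The $G$-orbits lie in the fibers, so $\J$ becomes the momentum map of $T^*E$. Taking quotients and using Proposition \ref{fiber} proves (i).

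Let $\pi_i$ be the momenta conjugate to $x^i$ in $T^*(O\times E)$, and write $Q_\xi=\langle\Q,\xi\rangle$. By construction $p_i=\pi_i-Q_{A_i}$. For $f$ on $T^*E$ we have $\{f,Q_\xi\}=\xi\cdot f$, and $\{Q_\xi,Q_\eta\}=Q_{[\xi,\eta]}$. Therefore $\{x^i,p_j\}=\delta^i_j$, $\{x^i,x^j\}=\{x^i,f\}=0$, and
\[
\{f,p_i\}=-A_i\cdot f,\qquad
\{p_i,p_j\}=Q_{\partial_iA_j}-Q_{\partial_jA_i}+Q_{[A_i,A_j]}=Q_{\B_{ij}} .
\]
Restricting the resulting bracket to $G$-invariant functions gives (ii).

The same substitution gives $\theta_M=\theta_B+\theta_E+\langle\Q,A\rangle$. Hence the reduced form on the product of $T^*O$ with a symplectic stratum of $F_\Orb$ is $\omega_B+\sigma$, where $\sigma=\omega_F-d\langle\Q,A\rangle$. The form $\sigma$ restricts to $\omega_F$ on the fibers and annihilates $\partial_{p_i}$. Since $\iota_\xi\omega_F=dQ_\xi$, for $v$ tangent to the fiber we get
\begin{align*}
\sigma(D_i,v)&=-dQ_{A_i}(v)+dQ_{A_i}(v)=0,\\
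\sigma(D_i,D_j)&=Q_{[A_i,A_j]}-2Q_{[A_i,A_j]}-Q_{\partial_iA_j-\partial_jA_i}=-Q_{\B_{ij}} .
\end{align*}
This is (iii).
\end{proof}

\begin{remark}
For $W=0$, equations \eqref{gauge} and \eqref{coupling} are the gauge bracket and the minimal coupling form of \cite{PR}. In general, the second term of \eqref{charge} couples the angular momentum normal to $\Sigma$ to the curvature.
\end{remark}

For one orbit type, $\Pi_\A$ is a retraction of $\PP$ onto the zero momentum space $\PP_0=T^*(M/G)$. We now determine when such a map exists.

\begin{theorem}\label{noglobal}
There is a continuous retraction $r:\PP\to\PP_0$ with $\tau\circ r=\tau$ if and only if the dimension of the orbits in $M$ is locally constant.
\end{theorem}

\begin{proof}
If the dimension is locally constant, $\J^{-1}(0)$ is a vector subbundle of $T^*M$, and orthogonal projection induces $r$.

Otherwise there is a stratum $B$ and a vector $w\in W$ with $\h w\ne0$. Suppose that $r$ exists. In a trivialization $T^*O\times F$, restricting to one fiber and projecting to $F$ gives a retraction $F\to F_0$ over $W/H$, which we also call $r$. Identify $W^*$ with $W$. The function $c(h)=\langle hw,w\rangle$ on $H$ is not constant on the identity component $H^0$, and $h$ is critical if and only if $w\diamond hw=0$. Choose a linear right inverse $j:\h^*\to\g^*$ of the restriction map, and for $\varepsilon>0$ put
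\[
z_\varepsilon(h)=[\varepsilon j(w\diamond hw),\varepsilon w,hw]\in F .
\]
Then $r(z_\varepsilon(h))=[0,\varepsilon w,\beta]$ with $w\diamond\beta=0$. The number $c_\varepsilon(h)=\langle\beta,w\rangle$ depends continuously on $h$. It equals $c(h)$ at critical points of $c$, because there $z_\varepsilon(h)\in F_0$.

Let $t\in c(H^0)$. By the intermediate value theorem there is $h_\varepsilon\in H^0$ with $c_\varepsilon(h_\varepsilon)=t$. As $\varepsilon\to0$, the points $z_\varepsilon(h_\varepsilon)$ tend to $[0,0,w]$, which is fixed by $r$. So a subsequence of the corresponding vectors $\beta$ tends to some $hw$, $h\in H$. Then $h$ is critical and $c(h)=t$. Thus an interval consists of critical values, contrary to Sard's theorem.
\end{proof}

\section{The Whitney stratification}

\subsection{Construction}
Call a finite dimensional space with smooth structure and labels \emph{tame} if it is locally diffeomorphic to a locally closed semialgebraic set on which the label has finitely many level sets, all semialgebraic. The next lemma is Mather's canonical stratification \cite{Ma}, with labels added.

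\begin{lemma}\label{canonical}
Every tame space $X$ has a canonical Whitney stratification on whose strata the label is constant. The construction is local, is invariant under label preserving diffeomorphisms, and commutes with taking the product with a manifold. If the components of the level sets of the label form a Whitney stratification, they are the canonical strata.
\end{lemma}

\begin{proof}
Put $X_n=X$ for $n=\dim X$. Given $X_d$, let $R_d$ be the set of points having a neighborhood in $X_d$ which is a $d$-dimensional submanifold, has constant label, and over which every $R_e$ with $e>d$ satisfies (b). Put $X_{d-1}=X_d\setminus R_d$.

Work in a semialgebraic chart, and suppose that $X_d$ and the $R_e$, $e>d$, are semialgebraic, with $\dim X_d\le d$. The frontiers of the level sets of the label in $X_d$ have dimension $<d$. Together with (W1) and (W2), this shows that $R_d$ is semialgebraic and $\dim X_{d-1}<d$. By induction the $R_d$ exhaust $X$, and they have finitely many components in each chart. We take their connected components as strata.

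Locality and invariance are clear from the definition. A product $\R^k\times Y$ is a submanifold exactly where $Y$ is, and (b) holds for a pair of such products exactly where it holds for the pair of factors. Hence $R_{d+k}(\R^k\times X)=\R^k\times R_d(X)$.

For the last statement, assume inductively that $X_d$ is the union of the components of dimension $\le d$. Those of dimension $d$ are open in $X_d$ by (W3), so they lie in $R_d$. The others contain no $d$-manifold, so they miss $R_d$.
\end{proof}

\begin{theorem}\label{whitney}
For every proper action and every coadjoint orbit, $\PP$ and $\PP_\Orb$ are tame. Their canonical Whitney stratifications have the following properties.
\begin{itemize}
\item[(i)] Each stratum $S$ lies in one Poisson, respectively symplectic, stratum and over one stratum $B$ of $M/G$. For every connection $\A$, the map $\Pi_\A:S\to T^*B$ is a smooth fiber bundle.
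\item[(ii)] On a stratum $S\subset\PP_\Orb$ the reduced form is given by \eqref{coupling}, where $\langle\Q,(\xi,\alpha)\rangle=-\langle\nu,\xi\rangle$ and the form on the fibers is induced by $\omega_\Orb^-$ alone.
\item[(iii)] The strata of $\PP$ are exactly its seams.
\end{itemize}
\end{theorem}

\begin{proof}
Given a point of $\PP$ or $\PP_\Orb$, apply Theorem \ref{sternberg} to the stratum $B$ below it. A neighborhood of the point is then $T^*O\times F$ or $T^*O\times F_\Orb$, and the point has $w=0$. So it suffices to study the fibers near $w=0$.

Consider $[\mu,0,\beta_0]\in F_\Orb$ and put $L=H_\mu$. Up to sign, $\nu\mapsto\nu|_\h$ is the momentum map of the compact group $H$ on $\Orb$, and it vanishes at $\mu$. The Marle--Guillemin--Sternberg normal form \cite{SL} identifies a neighborhood of $H\mu$ with $H\times_LD$. Here $D$ is a ball in the product of $\mathfrak l^\circ\subset\h^*$ with the symplectic slice, and $\nu|_\h=h\cdot(\eta+\mathbf j(v))$ at $[h,\eta,v]$, with $\mathbf j$ quadratic. A neighborhood of our point is therefore
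\[
\{(\eta,v,w,\beta)\in D\times W\times W^*:\eta+\mathbf j(v)=w\diamond\beta\}/L .
\]
The label is determined by the $H$-orbit type of $w$ and the $L$-orbit type of $(\eta,v,w,\beta)$. These give finitely many semialgebraic conditions. By (S1) and the Tarski--Seidenberg theorem, $\PP_\Orb$ is tame.

For $\PP$, an invariant splitting $\g^*=\h^\circ\oplus\h^*$ gives $F=(Y\times W)/H$ with $Y=\h^\circ\times W^*$. Fix $y\in Y$, let $K=H_y$, and split the slice at $y$ as $Y_0\oplus Y_1$, where $Y_0$ is its $K$-fixed part. Near $[y,0]$ the space $\PP$ is then a product $\R^k\times C$ with $C=(Y_1\times W)/K$. The label depends only on the point $[y_1,w]\in C$, through $H_w$ and $K_{(y_1,w)}$. So $\PP$ is tame.

Since $W^H=0$ and $Y_1^K=0$, no other point of $C$ has the label of its vertex. The seam through our point is thus locally the manifold $\R^k\times\{0\}$. As the point was arbitrary, all seams are manifolds. The nearby ones are locally products of $\R^k$ with semialgebraic submanifolds of $C$, and these satisfy (b) over the vertex by (W2). Lemma \ref{canonical} now gives (iii).

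The first claim in (i) holds because $S$ is connected and has constant label. By Lemma \ref{canonical}, $\Gamma$ preserves each $R_d(F_\Orb)$, and the part of $R_{d+2\dim B}(\PP_\Orb)$ over $B$ is
\[
\tilde P\times_\Gamma\big(R_d(F_\Orb)\cap\{w=0\}\big).
\]
The fiber is a union of components of $R_d(F_\Orb)$, so this is a smooth bundle over the connected manifold $T^*B$. Its component $S$ is then a bundle too. The same argument applies to $\PP$. Finally (ii) follows by putting $w=0$ in \eqref{charge} and in Proposition \ref{fiber}.
\end{proof}

\subsection{Sharpness}
Call a stratification \emph{adapted} if every seam is a union of strata. Call it \emph{smoothly locally trivial} if the local trivializations in (W3) can be chosen to be diffeomorphisms. At zero momentum the seams are coisotropic manifolds \cite{PRS}. Nevertheless, Theorem \ref{whitney}(iii) fails for $\PP_0$.

\begin{theorem}\label{sharp}
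\begin{itemize}
\item[(i)] Let $S^1$ act on $M=\C^2$ with weights $(1,2)$. The seams of $\PP_0$ violate Whitney's condition (a) and are not topologically locally trivial. Every adapted Whitney stratification has a stratum which is not coisotropic in its symplectic stratum.
\item[(ii)] Let $G=S^1\cdot Q_8\subset U(2)$ act on $M=\C^2$, where $S^1$ is the center and $Q_8\subset SU(2)$ is the quaternion group. No adapted stratification of $\PP_0$ is smoothly locally trivial.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $\J(q,p)=\im(\bar q_1p_1)+2\im(\bar q_2p_2)$. The action is free where $p_1\neq0$. There we normalize $p_1=r>0$ and solve $\J=0$ for $\im q_1$. This gives coordinates $(r,s,q_2,p_2)$, with $s=\re q_1$, on an open part of the six-dimensional symplectic stratum. The seams with labels $(S^1,1)$ and $(\mathbb Z_2,1)$ are
\[
Y=\{s=0,\ q_2=0\},\qquad X=\{s=0,\ q_2\neq0,\ \im(\bar q_2p_2)=0\}.
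\]
At the points $(r,0,\varepsilon,0)\in X$ with $\varepsilon>0$, the form $d\im p_2$ vanishes on $TX$. It does not vanish on $TY$, so (a) fails.

The set $X\cup Y$ is the product of $\R_{>0}$ with a quadric of signature $(2,2)$, which is a cone over a $2$-torus. It is a manifold except along the curve $\{p_2=0\}\subset Y$, where its local homology is not that of a manifold. So the seams are not locally trivial along $Y$. By (W3), this curve is a union of strata of any adapted Whitney stratification. Those strata have dimension less than $3$, and are not coisotropic.

(ii) The action is free outside the six eigenlines $\ell_a=\C(1,a)$ of the noncentral elements of $Q_8$, where $a\in\{0,\infty,\pm1,\pm i\}$. Let $p$ lie on none of them. Then $p$ is also orthogonal to none of them. Near $[0,p]$ the space $\PP_0$ is a manifold, and the seam $Y=\{q=0\}$ has normal space $N_p=\{q:\im\langle q,p\rangle=0\}\simeq\R^3$. The set where $G_q\ne1$ is locally the union of the six submanifolds $\{q\in\ell_a\}$. They contain $Y$ and determine the six real lines $\ell_a\cap N_p$.

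The plane $\{\langle q,p\rangle=1\}\subset N_p$ is an affine chart of $\C P^1\setminus\{p^\perp\}$. Hence the lines with indices $a,b,c$ are coplanar exactly when $a,b,c,p^\perp$ lie on a circle of $\C P^1$. Write $[a,b,c]$ for the determinant of generators of these lines. The quotient
\[
\chi=\frac{[\infty,1,i]\,[\infty,-1,-i]}{[\infty,1,-1]\,[\infty,i,-i]}
\]
is independent of the generators and invariant under linear isomorphisms. It is a real rational function of $p^\perp\in\C$. It vanishes at a generic point of the straight line through $1$ and $i$, but not identically. So it takes infinitely many values on every open set.

An adapted stratification has a stratum which is open in $Y$. Smooth local triviality would give label preserving local diffeomorphisms taking a point $[0,p]$ of that stratum to every nearby point $[0,p']$ of $Y$. Their derivatives would carry the six lines in $N_p$ to the six lines in $N_{p'}$, in some order. Then $\chi$ would take finitely many values near $p$, a contradiction.
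\end{proof}

\begin{remark}
In (i) the stabilizers of the base point, of the covector and of its momentum are all constant on $Y$. So no decomposition defined by these groups is a Whitney stratification in general. At nonzero momentum a seam need not even be a manifold. Take $G=SO(3)^2$, $H$ a diagonal circle, $M=G\times_H\C$ with the standard action on $\C$, and $\Orb$ the product of the unit spheres. The open part $\beta\ne0$ of the set with label $((H),(1))$ is $\{\nu_3+\nu_3'=0\}\times\R_{>0}$, which has conical points.
\end{remark}

\section{The cotangent bundle of the orbit space}

Let $B_{\rm reg}$ be the union of the open strata of $M/G$. By Theorem \ref{sternberg}, the part of $\PP_0$ over it is $T^*B_{\rm reg}$. Over a tube $G\times_HV$ we have $\PP_0=\N/H$, in the notation of Section \ref{quot}. Any point $(0,y)$ is a limit of points $(\varepsilon y',y')\in\N$ with $y'$ on a principal orbit. Hence $T^*B_{\rm reg}$ is dense in $\PP_0$.

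\begin{theorem}\label{intrinsic}
Let $G$ and $G'$ act properly on $M$ and $M'$, and let $\phi:M/G\to M'/G'$ be a diffeomorphism. Then $\phi$ maps strata onto strata, and its cotangent lift $T^*B_{\rm reg}\to T^*B'_{\rm reg}$ extends uniquely to a homeomorphism $\Phi:\PP_0\to\PP_0'$. This map covers $\phi$, takes seams onto seams, and takes each symplectic stratum symplectomorphically onto a symplectic stratum.
\end{theorem}

We first reduce the problem to graded maps. The deformation used for this appears in work of Schwarz \cite{S14} on lifting automorphisms. Call a diffeomorphism $V/H\to V'/H'$ \emph{graded} if it induces an isomorphism of graded algebras $\R[V']^{H'}\to\R[V]^H$.

\begin{lemma}\label{linearize}
Diffeomorphisms of orbit spaces map strata onto strata. Let $\phi$ be a diffeomorphism from a ball $O\subset V/H$ centered at $0$ onto an open set $O'\subset V'/H'$, with $\phi(0)=0$. Then $\phi=\phi_0\circ\psi$, where $\phi_0$ is graded and $\psi$ is induced by an equivariant open embedding into $V$ of the ball above $O$.
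\end{lemma}

\begin{proof}
The pull back of $|x'|^2$ by $\phi$ is smooth, nonnegative and zero at the origin, so it is $O(|x|^2)$. If $f\in\R[V']^{H'}$ is homogeneous of degree $d$, it follows that $f\circ\phi=O(|x|^d)$. By Taylor's formula $t^{-d}f(\phi(tx))$ is smooth in $(t,x)$, and at $t=0$ it is an invariant polynomial of degree $d$. By (S1), $\phi_t(x)=t^{-1}\phi(tx)$ extends to a smooth map on
\[
\Omega=\{(t,x)\in\R\times V/H:tx\in O\}.
\]
The same holds for $\phi^{-1}$, and the two extensions are inverse by continuity. So $(t,x)\mapsto(t,\phi_t(x))$ is a diffeomorphism onto an open set, and $\phi_0$ is graded.

Comparing invariants of degree one gives $\dim V^H=\dim V'^{H'}$. Thus any diffeomorphism of orbit spaces preserves the dimension $\delta$ of the fixed part of the slice. At $x\in V\setminus V^H$ that fixed part contains $V^H\oplus\R x$, so $\delta(x)>\delta(0)$. The strata are therefore the components of the level sets of $\delta$. This proves the first statement.

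Now $\Theta(t,x)=(t,\phi_0^{-1}\phi_t(x))$ is a diffeomorphism between open subsets of $(\R\times V)/H$. It preserves strata, so by (S2) the derivation $\Theta_*\partial_t$ lifts to an invariant vector field $\partial_t+X_t$. This field annihilates the second component of $\Theta^{-1}$. Hence its integral curve from $(0,x)$ lies over the path $\Theta(t,[x])$. For $[x]\in O$ this path is defined on $[0,1]$ and has compact preimage, so the curve exists up to time $1$. The time one map is the required embedding.
\end{proof}

A graded map need not lift to the representations; see \cite{S14}. It does, however, induce an isomorphism of the complex varieties $Z$. We shall show that this isomorphism is symplectic. Define functions on $Z$ by
\[
\rho(\varpi(z))=|z|^2,\qquad\kappa(\varpi(z))=z\cdot z\qquad(z\in\N).
\]
Then $\kappa$ is a polynomial, $\rho$ is continuous by (K1), and $\rho\ge|\kappa|$. In the next lemma, (i) is the usual K\"ahler reduction and (ii) is a form of the minimum principle \cite{Lo}.

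\begin{lemma}\label{levi}
\begin{itemize}
\item[(i)] On each Luna stratum, $\rho$ is smooth and the reduced symplectic form is $\frac i2\partial\bar\partial\rho$.
\item[(ii)] If $c$ is a holomorphic curve in one Luna stratum with $\kappa\circ c=1$, then $\arccosh(\rho\circ c)$ is subharmonic.
\end{itemize}
\end{lemma}

\begin{proof}
Smoothness follows from (K3). Write $d^cf(v)=-df(iv)$, so that $dd^c=2i\partial\bar\partial$. We claim that $\varpi^*d^c\rho=d^c|z|^2$ on $\N_{(K)}$. On $T_z$ this holds because $T_z$ is a complex subspace of the tangent space, $d\varpi$ is complex linear, and $\rho\circ\varpi=|z|^2$ on $\N$. On $\h z$ both sides vanish, the right one because $z$ has minimal norm in its $H_\C$-orbit. This proves the claim. Consequently, for any smooth function $f$ of one variable,
\[
\varpi^*dd^cf(\rho)=dd^cf(|z|^2)\quad\text{on }\N_{(K)}.
\]
Taking $f(t)=t$ gives (i).

For (ii) take $f=\arccosh$. At a point where $\rho>1$, lift the derivative of $c$ to $v\in T_z$. Then $z\cdot z=1$ and $z\cdot v=0$, that is, $v\perp\bar z$. The component of $z$ orthogonal to $\bar z$ has squared norm $\rho-\rho^{-1}$, so $|\langle v,z\rangle|^2\le(\rho-\rho^{-1})|v|^2$. The Laplacian of $f(\rho\circ c)$ is four times
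\[
f'(\rho)|v|^2+f''(\rho)|\langle v,z\rangle|^2
=\frac{(\rho^2-1)|v|^2-\rho|\langle v,z\rangle|^2}{(\rho^2-1)^{3/2}}\ge0 .
\]
Where $\rho=1$, the nonnegative continuous function $f(\rho\circ c)$ vanishes, and the mean value inequality is automatic.
\end{proof}

Let $\phi_0:V/H\to V'/H'$ be graded. The pull back of $|x'|^2$ is an invariant positive definite quadratic form. From now on we use it as the inner product of $V$. We identify $Z$ with $Z'$ by $\phi_0$. Then $\kappa=\kappa'$, and the actions of the scalars $\C^*$ agree. The use of complexified great circles in the next proof is modeled on the computation of the extremal function of a real ball in pluripotential theory \cite{Ba,Lun}.

\begin{proposition}\label{rigid}
We have $\rho=\rho'$, and the Luna strata of $Z$ and $Z'$ coincide.
\end{proposition}

\begin{proof}
By symmetry it suffices to show $\rho'\le\rho$. Both functions are continuous and are multiplied by $|\lambda|^2$ under $\lambda\in\C^*$, and $\{\rho=1\}$ is compact. Hence $\rho'\le C\rho$ for some $C\geq1$. By continuity and scaling, we only need to treat points $\varpi(z)$ with $z=x+iy\in\N$ and $z\cdot z=1$.

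The map $\phi_0$ sends real points to real points, and $V'\subset\N'$. So $\rho'=\kappa=\rho$ on $\varpi(V)$, which settles the case $y=0$. Otherwise $x=e_1\cosh a$ and $y=e_2\sinh a$, with $e_1,e_2$ orthonormal and $a>0$. Put
\[
\gamma(\zeta)=e_1\cos\zeta+e_2\sin\zeta\qquad(\zeta\in\C).
\]
The skew forms $\langle\xi\,\cdot,\cdot\rangle$, $\xi\in\h$, vanish on the real plane spanned by $e_1,e_2$. Hence $\gamma(\C)\subset\N$. Moreover $\gamma(ia)=z$, $\gamma\cdot\gamma=1$ and $|\gamma(\zeta)|^2=\cosh(2\im\zeta)$.

Consider the continuous function $u=\frac12\arccosh(\rho'\circ\varpi\circ\gamma)$. Take a Luna stratum of $Z'$ of least dimension whose closure contains $\varpi(\gamma(\C))$. By (K2) the curve lies in that stratum outside a discrete subset of $\C$. By Lemma \ref{levi}(ii) for $Z'$, the function $u$ is subharmonic outside this subset. Being continuous, it is subharmonic everywhere. It vanishes on $\R$, and on the upper half plane
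\[
u(\zeta)-\im\zeta\le\tfrac12\log(2C).
\]
The maximum principle for subharmonic functions that are bounded above gives $u(\zeta)\le\im\zeta$ there. At $\zeta=ia$ this says that $\rho'(\varpi(z))\le\cosh2a=\rho(\varpi(z))$.

Next, let $x+iy\in\N$. Since $y$ is normal to $Hx$, the stabilizer of $x+iy$ is that of $x+\varepsilon y\in V$ for small $\varepsilon>0$. So $\N$ and $V$ have the same stabilizers. A stratum of $V/H$ of type $(K)$ is the image of a nonempty open subset of $V^K$, and so its Zariski closure is $\varpi(V_\C^K)$. By (K2), the closures of the Luna strata are exactly the Zariski closures of the real strata. These are preserved by $\phi_0$, by Lemma \ref{linearize}. Each Luna stratum is its closure minus the smaller closures contained in it, so the Luna strata are preserved as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
By density, continuous extensions of the cotangent lift are unique. Local extensions therefore glue, and the same applies to $\phi^{-1}$. So we may work in slices and factor $\phi=\phi_0\circ\psi$ by Lemma \ref{linearize}. For $\psi$, the cotangent lift of the equivariant embedding induces the required map.

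For $\phi_0$, let $\Phi_0$ be the homeomorphism $\N/H\simeq Z=Z'\simeq\N'/H'$. By (K3), Proposition \ref{rigid} and Lemma \ref{levi}(i), it takes each symplectic stratum symplectomorphically onto a symplectic stratum. It preserves the function $\frac12\im\kappa=\langle x,y\rangle$, and hence commutes with its Hamiltonian flow $(x,y)\mapsto(e^tx,e^{-t}y)$. It also commutes with scalars. So it commutes with $(x,y)\mapsto(x,sy)$ for $s>0$, and by continuity for $s=0$. The case $s=0$ says that $\Phi_0$ covers $\phi_0$.

On $T^*B_{\rm reg}$, the map $\Phi_0$ is symplectic and commutes with fiber dilations, so it preserves the canonical one-form. It is therefore the cotangent lift of $\phi_0$. Finally, seams are the components of the intersections of symplectic strata with the sets $\tau^{-1}(B)$, so $\Phi$ preserves them.
\end{proof}

\begin{corollary}\label{isometric}
If $V/H$ and $V'/H'$ have diffeomorphic germs at the origin, then they are isometric for suitable invariant inner products.
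\end{corollary}

\begin{proof}
The map $\Phi_0$ preserves $|y|^2=\frac12(\rho-\re\kappa)$. So $\phi_0$ is a Riemannian isometry of the principal strata, whose metric completions are the orbit spaces.
\end{proof}

\begin{corollary}
If all slice representations of $M$ are polar, then $\Phi$ induces an isomorphism of Poisson algebras $C^\infty(\PP_0')\to C^\infty(\PP_0)$. Thus the conjecture of \cite{LMS} holds in full for such $M$ and arbitrary $M'$.
\end{corollary}

\begin{proof}
It suffices to show that $\Phi_0$ is a diffeomorphism, since brackets are computed on the symplectic strata. A representation is polar if and only if its orbit space is isometric to that of a finite linear group \cite{GL}. So $V'$ is polar by Corollary \ref{isometric}. Let $\mathfrak a,\mathfrak a'$ be sections, with generalized Weyl groups $\Delta,\Delta'$. By \cite[Corollary 1.1]{CO}, the inclusions induce diffeomorphisms $T^*\mathfrak a/\Delta\to\N/H$ and $T^*\mathfrak a'/\Delta'\to\N'/H'$. The isometry $\phi_0:\mathfrak a/\Delta\to\mathfrak a'/\Delta'$ of finite quotients lifts to a linear isometry conjugating $\Delta$ to $\Delta'$ \cite{La}. The cotangent lift of this linear map induces a diffeomorphism $\N/H\to\N'/H'$, which equals $\Phi_0$ by uniqueness.
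\end{proof}

\begin{remark}
For general slice representations we have not proved that $\Phi$ is smooth across the symplectic strata. By Lemma \ref{linearize}, this remaining part of the conjecture would follow from the smoothness of the maps $\Phi_0$.
\end{remark}

\end{document}
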